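\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Dahlberg's theorem for complex coefficients]{Dahlberg's perturbation theorem for elliptic operators with complex coefficients: sharp conditions and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when solvability of the $L^p$ Dirichlet problem for a divergence form operator with complex coefficients survives small Carleson perturbations. Dindo\v{s} and Pipher proved that it does for $p$-elliptic operators in canonical form that satisfy Carleson conditions on their derivatives.

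We show that, for arbitrary bounded measurable coefficients, solvability with nontangential and square function bounds is stable if and only if the corresponding Poisson problem is solvable. For a class that contains the Dindo\v{s}--Pipher operators, the square function can be omitted on both sides. If the imaginary part of the coefficients is small, Dahlberg's theorem holds with no further hypothesis. In general it is false: in dimensions $n\ge3$ we construct a $p$-elliptic operator that is solvable for every exponent and has arbitrarily small Carleson perturbations that are solvable for none.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the $L^p$ Dirichlet problem is solvable for an elliptic operator. How far can the coefficients be changed without losing this property? For real coefficients, the theorem of Dahlberg \cite{Da}, as sharpened by Fefferman, Kenig and Pipher \cite{FKP}, allows any change that is small in the sense of Carleson measures. Nothing is assumed about the original operator beyond ellipticity and solvability. The proofs depend on elliptic measure.

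For complex coefficients, the results in the literature concern special unperturbed operators. Auscher and Axelsson \cite{AA} and Hofmann, Mayboroda and Mourgoglou \cite{HMM} perturb operators that are independent of the transversal variable. Dindo\v{s} and Pipher \cite{DP2} perturb the $p$-elliptic operators of \cite{DP1}. Feneuil, Mayboroda and Zhao \cite{FMZ} later showed that in this theory the Carleson condition is needed for only one row of the matrix.

We work in $\Omega=\R^n_+=\{X=(t,x):t>0,\ x\in\R^d\}$, $d=n-1\ge1$, and give the index $0$ to $t$. Let $\cL=-\dv A\nabla$, with $A$ complex, bounded, measurable and elliptic. A perturbation of $\cL$ is an operator $\cL_1=-\dv A^1\nabla+B\cdot\nabla$. Its size is the Carleson norm $\|m\|_{\mathcal C}$ of
\[
dm=\sup_{B_{t/2}(X)}\big[\,|A^1-A|^2t^{-1}+|B|^2t\,\big]\,dX .
\]
We consider the energy solution $u$ of the Dirichlet problem with datum $f$, and the solution $w$ of the Poisson problem with interior datum $H$ and zero trace. The estimates of interest are
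\[
(D)_p:\quad \|\cN u\|_p\le C\|f\|_p,\qquad\qquad (P)_p:\quad \|\cN w\|_p\le C\|\cA_1(tH)\|_p .
\]
Here $\cN$ is the averaged nontangential maximal function and $\cA_1$ is an area functional; see Section 2. We write $(D)_p^S$ and $(P)_p^S$ when the $L^p$ norm of the square function is added on the left. An estimate is \emph{stable} for $\cL$ if there are $K,C>0$ such that it holds, with constant $C$, for every $\cL_1$ with $\|m\|_{\mathcal C}<K$. In this language the main theorem of \cite{DP2} reads as follows.

\begin{theorem}[Dindo\v{s}--Pipher]\label{T:DP}
Let $A$ be $p$-elliptic, with $A_{00}=1$ and $\operatorname{Im}A_{0j}=0$. Suppose that
\begin{equation}\label{DKP}
d\mu=\sup_{B_{t/2}(X)}|\nabla A|^2\,t\,dX
\end{equation}
is a Carleson measure, and that the analogous measure formed from the derivatives $\partial_0A_{0j}$ and $\sum_j\partial_jA_{0j}$ has sufficiently small norm. Then $(D)_p$ is stable for $\cL$.
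\end{theorem}

In \cite{DP2} the operator $\cL$ may also have a drift of small Carleson norm. We count such a drift as part of the perturbation.

By analogy with the real case, one would like to replace all the hypotheses of Theorem \ref{T:DP} by $(D)_p$ itself, perhaps together with $p$-ellipticity. We shall see that this is possible when $A$ is nearly real, and impossible in general. Our first result identifies what does govern stability. It makes no assumption on the coefficients.

\begin{theorem}\label{T:gen}
Let $1<p<\infty$ and let $A$ be any elliptic matrix.
\begin{enumerate}
\item[(i)] $(D)^S_p$ is stable for $\cL$ if and only if $(P)^S_p$ holds for $\cL$. In that case $(P)^S_p$ is also stable.
\item[(ii)] If $(D)_p$ is stable for $\cL$, then $(P)_p$ holds for $\cL$.
\end{enumerate}
\end{theorem}

To remove the square function we use a weak substitute for \eqref{DKP}. For a cube $Q\subset\R^d$ let $T(Q)=(0,\ell(Q))\times Q$. Fix one of the two rules
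\[
\text{(R)}\quad A_Q=\operatorname{Re}A,\qquad\qquad\text{(C)}\quad A_Q=\fint_{T(3Q)}A,
\]
and put $\beta(Q)=\fint_{T(3Q)}|A-A_Q|$. A dyadic cube is \emph{bad} if $\beta(Q)>\varepsilon_0$, and \emph{good} otherwise.

\begin{theorem}\label{T:main}
There is $\varepsilon_0>0$, depending only on $n$ and the ellipticity constants, with the following property. Suppose that the bad cubes form a Carleson family, and let $1<p<\infty$. Then the following are equivalent for $\cL$:
\[
\text{\rm(a) $(D)_p$ is stable;}\qquad\text{\rm(b) $(P)_p$ holds;}\qquad\text{\rm(c) $(P)_p^S$ holds.}
\]
If there are no bad cubes, they are also equivalent to {\rm(d)} $(D)_p$ holds.
\end{theorem}

Under rule (C), the hypothesis follows from \eqref{DKP} with any finite norm. It involves no $p$-ellipticity, canonical form, differentiability or smallness of a Carleson norm. Thus Theorem \ref{T:main} characterizes the matrices satisfying \eqref{DKP} for which the conclusion of Theorem \ref{T:DP} is true. Combined with Theorem \ref{T:DP}, it also shows that the operators considered there, and their small perturbations, satisfy $(P)^S_p$. Rule (R) gives Dahlberg's theorem, in its original generality, for a neighborhood of the real operators.

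\begin{corollary}\label{C:real}
Suppose that $\|\operatorname{Im}A\|_\infty\le\varepsilon_0$ and that $(D)_p$ holds for $\cL$. Then there is $K>0$ such that every complex perturbation $\cL_1$ with $\|m\|_{\mathcal C}<K$ satisfies $(D)^S_p$ and $(P)_p^S$.
\end{corollary}

The smallness of $\operatorname{Im}A$ cannot be replaced by $p$-ellipticity, and the hypothesis on bad cubes cannot be dropped from Theorem \ref{T:main}.

\begin{theorem}\label{T:ex}
Let $n\ge3$ and $2\le p_0<\infty$. There is a smooth matrix $A$ with $t|\nabla A|\le C$, which is $p$-elliptic for all $p_0'\le p\le p_0$, such that:
\begin{enumerate}
\item[(i)] $(D)_p$ and $(P)_p$ hold for $\cL$ for every $1<p<\infty$;
\item[(ii)] for every $K>0$ there is a perturbation $\cL_1$, with $B=0$ and $\|m\|_{\mathcal C}<K$, for which $(D)_p$ fails for every $1<p<\infty$.
\end{enumerate}
\end{theorem}

We do not know whether such an example exists for $n=2$. Nor do we know whether (d) implies (b) in Theorem \ref{T:main} when there are bad cubes.

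Several ingredients come from earlier work. The Poisson estimate was introduced by Mourgoglou, Poggi and Tolsa \cite{MPT}, who proved that $(D)_p$ and $(P)_p$ are equivalent for real coefficients. Mourgoglou and Zacharopoulos \cite{MZ} deduced Dirichlet solvability from Poisson solvability for complex systems. Feneuil and Li \cite{FL} base a perturbation theory for the real Neumann problem on a Poisson problem. The sufficiency in Theorem \ref{T:gen}(i) is a familiar Neumann series argument, as in \cite{KP,AA,HMM}; the new part is the necessity. In Section 3, which replaces the real-coefficient estimates of \cite{DJK}, we combine an iteration in the manner of \cite{AL} with a stopping time from local $Tb$ theory \cite{Ch}. The example passes a solution from one Fourier mode to the next, a device due to Pli\'s \cite{Pl} and Miller \cite{Mi}; see also \cite{KLP}.

Section 2 contains the definitions. In Section 3 we estimate the square function, and in Section 4 the nontangential maximal function. The example is built in Section 5, and the main results are proved in Section 6.

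\section{Basic notions and definitions}

\subsection{Ellipticity and $p$-ellipticity}
The dot product is bilinear. We call $A$ elliptic if $\operatorname{Re}A\xi\cdot\bar\xi\ge\lambda|\xi|^2$ for $\xi\in\mathbb C^n$ and $|A|\le\Lambda$. Following \cite{CM,CD}, it is $p$-elliptic if also
$\operatorname{Re}A\xi\cdot\overline{\mathcal J_p\xi}\ge\lambda_p|\xi|^2$ for some $\lambda_p>0$, where $\mathcal J_p\xi=\operatorname{Re}\xi/p+i\operatorname{Im}\xi/p'$. We write $\cL^T=-\dv A^T\nabla$. Outside Section 5, implicit constants depend only on $n,p,\lambda,\Lambda$ and the constants in the hypotheses.

\subsection{Nontangential maximal and square functions}
For a dyadic cube $Q$ of side $\ell$, let $W_Q=(\ell/2,\ell]\times Q$ and $F_Q=(\fint_{W_Q}|F|^2)^{1/2}$. Set
\[
\cN F=\sup_QF_Q1_Q,\qquad \cA_jF=\Big(\sum_QF_Q^j1_Q\Big)^{1/j}\quad(j=1,2),\qquad Su=\cA_2(t\nabla u).
\]
Replacing the $W_Q$ by other Whitney regions of bounded eccentricity, or using cones, gives equivalent $L^p$ norms. In particular $\|\cN u\|_p$ is equivalent to the norm $\|\tilde N_{2,a}u\|_p$ used to define solvability in \cite{DP2}. We use the dualities \cite{CMS,HR}
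\begin{equation}\label{dual}
\|\cN F\|_p\approx\sup_{\|\cA_1G\|_{p'}\le1}\Big|\iint F\cdot G\,\frac{dX}t\Big|,\qquad
\|\cA_2F\|_p\approx\sup_{\|\cA_2G\|_{p'}\le1}\Big|\iint F\cdot G\,\frac{dX}t\Big|.
\end{equation}

\subsection{Carleson measures}
A family $\mathcal F$ of dyadic cubes is \emph{Carleson} if $\sum_{Q\in\mathcal F,\,Q\subset Q_0}|Q|\le C|Q_0|$ for all dyadic $Q_0$. Carleson's lemma then gives, for $x_Q\ge0$,
\begin{equation}\label{carl}
\sum_{\mathcal F}x_Q|Q|\lesssim\int\sup_{\mathcal F}x_Q1_Q,\qquad
\Big\|\sum_{\mathcal F}x_Q1_Q\Big\|_p^p\lesssim\sum_{\mathcal F}x_Q^p|Q|.
\end{equation}
Under rule (C), the weighted Poincar\'e inequality gives $\beta(Q)^2\lesssim\fint_{T(3Q)}t^2|\nabla A|^2$. Hence \eqref{DKP} implies $\sum_{Q\subset Q_0}\beta(Q)^2|Q|\lesssim\|\mu\|_{\mathcal C}|Q_0|$, and the bad cubes are Carleson.

\begin{lemma}\label{L:sparse}
Let $1<q<\infty$, and let $x_Q\ge0$ vanish for all but finitely many $Q$. There is a Carleson family $\mathcal S$, with constant $4$, such that $\|\sup_Q x_Q1_Q\|_q^q\lesssim\sum_{\mathcal S}x_Q^q|Q|$.
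\end{lemma}

\begin{proof}
The set $G_j=\{\sup x_Q1_Q>2^j\}$ is the disjoint union of the maximal cubes with $x_Q>2^j$. Keep those with $|Q\cap G_{j+1}|\le\frac34|Q|$. The sets $Q\setminus G_{j+1}$ are disjoint, so the cubes kept form a Carleson family. The others have total measure at most $\frac43|G_{j+1}|$, so they contribute at most $\frac23$ of the finite sum $\sum_j2^{jq}|G_j|$.
\end{proof}

We encode a perturbation by the matrix $E$ with $E\xi=((A^1-A)\xi,\,tB\cdot\xi)$, and set
\[
\|E\|^2=\sup_{Q_0}\frac1{|Q_0|}\sum_{Q\subset Q_0}\|E\|^2_{L^\infty(W_Q)}|Q|\approx\|m\|_{\mathcal C}.
\]
Then $\|E\|_\infty\le\|E\|$. By the factorization of tent spaces \cite{CV} and duality,
\begin{equation}\label{mult}
\|\cA_1(EF)\|_p\lesssim\|E\|\,\|\cA_2F\|_p .
\end{equation}

\subsection{The Dirichlet and Poisson problems}
Let $\cH$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|\nabla v\|_2$, and let $\bD v=(\nabla v,v/t)$. Hardy's inequality gives $\|\bD v\|_2\lesssim\|\nabla v\|_2$ on $\cH$. The form of $\cL_1$ is
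\[
a_E(u,\phi)=\iint A\nabla u\cdot\nabla\phi+E\nabla u\cdot\bD\phi ,
\]
and it is coercive on $\cH$ when $\|E\|$ is small. For $f\in C_c^\infty(\R^d)$, the energy solution $u_{E,f}$ has finite energy and trace $f$, and satisfies $a_E(u_{E,f},\phi)=0$ for $\phi\in\cH$. By density, such data suffice in $(D)_p$. For $H\in L^2(\Omega;\mathbb C^{n+1})$, the Poisson solution is the $w\in\cH$ with
\[
a_E(w,\phi)=\iint H\cdot\bD\phi\qquad(\phi\in\cH).
\]

\begin{lemma}\label{L:PD}
$(P)_p$ implies $(D)_p$, and $(P)_p^S$ implies $(D)_p^S$.
\end{lemma}

\begin{proof}
Let $\Phi=\chi(t/\epsilon)f(x)$, with $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. Then $u_{E,f}-\Phi$ is a Poisson solution with $|H|\lesssim|\nabla\Phi|$. Moreover
$\limsup_{\epsilon\to0}(\|\cN\Phi\|_p+\|\cA_1(t\nabla\Phi)\|_p)\lesssim\|f\|_p$, and $\cA_2\le\cA_1$.
\end{proof}

\subsection{Local solutions and their fluxes}
Let $e_v(Q)=(\fint_{T(3Q)}|\nabla v|^2)^{1/2}$. Let $\cZ(Q)$ be the space of $v\in W^{1,2}(T(3Q))$ that vanish on $3Q$ and solve $\cL^Tv=0$.

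The following estimates hold for all complex elliptic matrices, in the interior and where the solution vanishes on the boundary: Caccioppoli's inequality, the reverse H\"older inequalities from $L^1$ to $L^2$ for a solution and for its gradient, and Meyers' estimate \cite{Me}. The last provides $r\in(2,2n/d)$ such that
\begin{equation}\label{Mey}
\Big(\fint_{T(2Q)}|\nabla v|^r\Big)^{1/r}\lesssim e_v(Q)+F^*(Q),\qquad F^*(Q):=\Big(\fint_{T(3Q)}|F|^r\Big)^{1/r},
\end{equation}
whenever $\cL^Tv=-\dv F$ in $T(3Q)$ and $v$ vanishes on $3Q$.

The conormal derivative of such a $v$ is the functional
\[
\langle g_v,f\rangle=\iint(A^T\nabla v-F)\cdot\nabla\Phi ,
\]
where $\Phi$ is any extension of $f$ that vanishes near the top and sides of $T(3Q)$. By \eqref{Mey} we may use extensions in $W^{1,r'}$ supported in $T(2Q)$. For a cube $R\subset Q$, mollifying $1_R$ at scale $t$ and cutting off gives an extension supported in $T(2R)$ whose gradient lies in $L^s$ for every $s<2$. So the \emph{flux} $[v]_R=|R|^{-1}\langle g_v,1_R\rangle$ is well defined. It is the mean of the fluxes over the children of $R$, and
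\begin{equation}\label{flux}
|[v]_R|\lesssim e_v(R)+F^*(R).
\end{equation}

\begin{lemma}\label{L:loc}
Suppose that $(D)_p$ holds for $\cL$ and $v\in\cZ(Q)$. Then $g_v$ is a function on $\frac32Q$, with $(\fint_{\frac32Q}|g_v|^{p'})^{1/p'}\lesssim e_v(Q)$, and $[v]_R=\fint_Rg_v$ for $R\subset Q$.
\end{lemma}

\begin{proof}
Take $\ell(Q)=1$, $f\in C_c^\infty(\frac32Q)$ and $u=u_{0,f}$. Let $\chi$ be a cutoff equal to $1$ on $T(2Q)$ and to $0$ outside $T(\frac52Q)$. Since $\chi v\in\cH$,
\[
\langle g_v,f\rangle=\iint A\nabla(\chi u)\cdot\nabla v=\iint u\,A\nabla\chi\cdot\nabla v-v\,A\nabla u\cdot\nabla\chi .
\]
Near the support of $\nabla\chi$ the trace of $u$ vanishes. So the $W^{1,2}$ norm of $u$ on that support is $\lesssim\iint_{T(3Q)}|u|\lesssim\|\cN u\|_p\lesssim\|f\|_p$. The last assertion follows by mollifying $1_R$.
\end{proof}

\section{Estimates for the square function}

\begin{proposition}\label{P:S}
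Suppose that the bad cubes are Carleson and that $(D)_p$ holds for $\cL$. Then every Poisson solution for $\cL$ satisfies
\[
\|Sw\|_p\lesssim\|\cN w\|_p+\|\cA_1(tH)\|_p .
\]
\end{proposition}

We first find a substitute for the Green function. Under rule (C) let $U=t$. Under rule (R) let $U$ be a positive solution of $\dv(\operatorname{Re}A)^T\nabla U=0$ in $\Omega$ that vanishes on $\partial\Omega$. Put $\|v\|_Q=e_v(Q)/e_U(Q)$.

Let $R\subset Q$ have side $2^{-k}\ell(Q)$, $k\ge3$. There are $C$ and $\alpha\in(0,1)$, depending only on $n,\lambda,\Lambda$, for which the following hold.
\begin{enumerate}
\item[(M1)] $C^{-k}\le e_U(R)/e_U(Q)\le C^k$, and $(\fint_{T(3Q)}|\nabla U|^r)^{1/r}\le Ce_U(Q)$. The fluxes of $U$ through $Q$ and $R$, computed with $A_Q$, are comparable in modulus to $e_U(Q)$ and $e_U(R)$.
\item[(M2)] Suppose $\dv A_Q^T\nabla v=0$ in $T(2Q)$, $v=0$ on $2Q$, and $\fint_{T(2Q)}|\nabla v|^2\le e_U(Q)^2$. Then $\|v-cU\|_R\le C2^{-k\alpha}$ for some $|c|\le C$.
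\item[(M3)] Suppose $\dv A_Q\nabla u=0$ in $T(2Q)$, $u=0$ on $2Q$, and $\fint_{T(2Q)}|\nabla u|^2\le1$. Then $e_u(R)\le C2^{k(1-\alpha)}$.
\end{enumerate}
Under (C) these follow from boundary regularity for constant coefficients. Under (R) they are, after Caccioppoli's inequality, the comparison of the Green function with elliptic measure, the H\"older continuity of quotients of solutions, and De Giorgi's boundary estimate \cite{CFMS,Ke,KKPT}.

\begin{lemma}\label{L:step}
Given $\theta>0$, if $k$ is large and then $\varepsilon_0$ is small, the following holds for good $Q$ and $R$ as above. For $v\in\cZ(Q)$ and $c\in\mathbb C$ there is $c'$ with
\[
|c'-c|\le C\|v-cU\|_Q+\theta|c|,\qquad\|v-c'U\|_R\le\theta\big(\|v-cU\|_Q+|c|\big),
\]
where $C$ is independent of $\theta$. Also, $e_u(R)\le2^{k(1-\alpha/2)}e_u(Q)$ for solutions of $\cL u=0$ in $T(3Q)$ that vanish on $3Q$.
\end{lemma}

\begin{proof}
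Let $v'$ solve $\dv A_Q^T\nabla v'=0$ in $T(2Q)$, with the boundary values of $v$. The energy estimate, H\"older's inequality and \eqref{Mey} give
\[
\Big(\fint_{T(2Q)}|\nabla(v-v')|^2\Big)^{1/2}\lesssim\varepsilon_0^\kappa e_v(Q),\qquad\kappa=\tfrac12-\tfrac1r .
\]
Applying (M2) to $v'-cU$, we find $c'$ with $|c'-c|\le C(\|v-cU\|_Q+\varepsilon_0^\kappa\|v\|_Q)$ and
\[
\|v-c'U\|_R\le C2^{-k\alpha}\|v-cU\|_Q+C_k\varepsilon_0^\kappa\|v\|_Q .
\]
Now use $\|v\|_Q\le\|v-cU\|_Q+|c|$. The last assertion follows in the same way from (M3).
\end{proof}

In the rest of this section we use only every $k$-th generation of dyadic cubes. ``Child'' refers to this grid, and $W_Q=(2^{-k}\ell(Q),\ell(Q)]\times Q$. Given a good cube $Q_0$, we call $Q\subset Q_0$ \emph{reachable} if every cube $Q'$ of the grid with $Q\subsetneq Q'\subset Q_0$ is good.

\begin{lemma}\label{L:V}
The numbers $k$ and $\varepsilon_0$ can be fixed, depending only on $n,\lambda,\Lambda$, so that the following holds. For each good $Q_0$ there is $V\in\cZ(Q_0)$ whose fluxes $b_Q=[V]_Q$ satisfy $b_{Q_0}=1$ and $|b_Q|\approx e_V(Q)$ for all reachable $Q$.

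Moreover, let $\cL^Tv=-\dv F$ in $T(3Q_0)$ and $v=0$ on $3Q_0$. Put
\[
\gamma_Q=\frac{[v]_Q}{b_Q},\qquad\rho_Q=\inf_{c\in\mathbb C}\frac{e_{v-cV}(Q)}{e_V(Q)},\qquad\varphi_Q=\frac{F^*(Q)}{e_V(Q)} .
\]
If $Q$ is reachable and good, and $R$ is a child of $Q$, then $e_V(R)\approx e_V(Q)$ and
\begin{equation}\label{rec}
\begin{gathered}
\rho_R\le\tfrac12\rho_Q+C\varphi_Q,\qquad|\gamma_R-\gamma_Q|\lesssim\rho_Q+\varphi_Q,\\
e_v(Q)\lesssim e_V(Q)\big(|\gamma_Q|+\rho_Q+\varphi_Q\big).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ solve $\cL^TV=0$ in $T(3Q_0)$ with the boundary values of $U$. We claim that for reachable $Q$ there is $c_Q\ne0$ with
\begin{equation}\label{cone}
\|V-c_QU\|_Q\le2\theta|c_Q| .
\end{equation}
For $Q_0$ take $c_{Q_0}=1$, since $\|V-U\|_{Q_0}\lesssim\varepsilon_0^\kappa$. If \eqref{cone} holds for a good cube $Q$, then Lemma \ref{L:step} gives, for a child $R$, a number $c_R$ with $|c_R-c_Q|\le C\theta|c_Q|$ and $\|V-c_RU\|_R\le\theta(1+2\theta)|c_Q|$. For small $\theta$ this proves \eqref{cone} for $R$. It also shows that $\|V\|_R$ and $\|V\|_Q$ agree up to a factor $2$.

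Let $A'$ be the model matrix of the parent of $Q$, or of $Q$ itself if $Q=Q_0$. Consider the field $(A^T\nabla V-c_QA'^T\nabla U)/(c_Qe_U(Q))$ on $T(2Q)$. Its $L^r$ average is at most $C$, and its $L^2$ average is at most $C\theta+C_k\varepsilon_0^\kappa$. So its $L^s$ average is small for a fixed $s\in(2,r)$, and therefore so is its flux through $Q$. By (M1), $|b_Q|\approx|c_Q|e_U(Q)\approx e_V(Q)$. We now multiply $V$ and the $c_Q$ by a constant to make $b_{Q_0}=1$.

Let $c$ attain the infimum in $\rho_Q$. Write $v-cV=v_1+v_2$, where $v_1\in\cZ(Q)$ and $v_2\in W^{1,2}_0(T(3Q))$. Then $e_{v_2}(Q)\lesssim F^*(Q)$. Lemma \ref{L:step}, applied to $v_1$ and the constant $0$, gives $|c'|\le C\|v_1\|_Q$ with $\|v_1-c'U\|_R\le\theta\|v_1\|_Q$. By \eqref{cone},
\[
\|v_1-(c'/c_R)V\|_R\le C\theta\|v_1\|_Q .
\]
For small $\theta$ this gives the first inequality in \eqref{rec}. Applying \eqref{flux} to $v-cV$ gives $|\gamma_Q-c|+|\gamma_R-c|\lesssim\rho_Q+\varphi_Q$, and the other two inequalities follow.
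\end{proof}

\begin{proof}[Proof of Proposition \ref{P:S}]
\emph{Step 1: reduction to a Carleson estimate.} Let $W_Q\subset W_Q^*\subset W_Q^{**}\subset T(3Q)$ be slight enlargements. Denote $L^2$ averages over $W_Q^{**}$ by $F_Q^{**}$, and put
\[
s_Q=\fint_{W_Q}t|\nabla w|,\qquad\mathcal M=\sup_Qw^{**}_Q1_Q+\sum_Q(tH)^{**}_Q1_Q .
\]
By the reverse H\"older inequality for the gradient, it suffices to prove that $\|(\sum s_Q^21_Q)^{1/2}\|_p\lesssim\|\mathcal M\|_p$.

For $\mu>0$ let $\mathcal G_\mu=\{Q:\inf_Q\mathcal M\le\mu\}$. This family contains the ancestors of its members. For $Q\in\mathcal G_\mu$, Caccioppoli's inequality bounds the $L^2$ averages of $w$ and $t\nabla w$ on $W_Q^*$ by $C\mu$. We claim that for every $Q_1$
\begin{equation}\label{CME}
\sum_{Q\in\mathcal G_\mu,\ Q\subset Q_1}s_Q^2|Q|\lesssim\mu^2|Q_1| .
\end{equation}
To see that this suffices, let $\tilde S^2$ be a finite partial sum of $\sum s_Q^21_Q$. Apply \eqref{CME} at level $\epsilon\mu$ to the maximal cubes on which the sum over ancestors exceeds $\mu^2$. This gives
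$|\{\tilde S>2\mu,\ \mathcal M\le\epsilon\mu\}|\lesssim\epsilon^2|\{\tilde S>\mu\}|$, and hence $\|\tilde S\|_p\lesssim\|\mathcal M\|_p$.

\emph{Step 2: trees.} Let $Q_0$ be good, and take $V$ from Lemma \ref{L:V}. By Lemma \ref{L:loc}, $\fint_{Q_0}|g_V|^{p'}\lesssim1$. Stop at the maximal cubes $Q\subsetneq Q_0$ that are bad, or have $\operatorname{Re}b_Q<\frac12$, or have $|b_Q|>C_1$.

Let $G$ be the complement in $Q_0$ of the stopping cubes of the second kind. Since $b_{Q_0}=1$, we have $\int_G|g_V|\ge\frac12|Q_0|$, and so $|G|\ge2c|Q_0|$ for some $c>0$. If $C_1$ is large, the cubes of the third kind have total measure at most $c|Q_0|$. Thus the stopping cubes that are not bad cover at most $(1-c)|Q_0|$.

The \emph{tree} with top $Q_0$ consists of the subcubes of $Q_0$ that lie in no stopping cube. If $Q_0$ is bad, its tree is $\{Q_0\}$ and its stopping cubes are its children. Starting from $Q_1$ and iterating, we partition the subcubes of $Q_1$ into trees. The total measure $\Sigma$ of the tops, down to any finite depth, satisfies
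\[
\Sigma\le|Q_1|+2\sum_{Q\subset Q_1\text{ bad}}|Q|+(1-c)\Sigma ,
\]
so $\Sigma\lesssim|Q_1|$. It is therefore enough to prove
\begin{equation}\label{tree}
\sigma^2:=\sum_{Q\in\cT}s_Q^2|Q|\lesssim\mu^2|Q_0|
\end{equation}
when $\cT\subset\mathcal G_\mu$ is a finite part of the tree with top $Q_0$, closed under taking ancestors within $Q_0$. For bad $Q_0$ this is immediate. For good $Q_0$ we have $|b_Q|\approx e_V(Q)\approx1$ for the cubes of $\cT$ and their children.

\emph{Step 3: an adjoint solution.} Let $F=s_Q\overline{\nabla w}/|\nabla w|$ on $W_Q\cap\{\nabla w\neq0\}$ for $Q\in\cT$, and $F=0$ elsewhere. Let $v\in\cH$ solve $\cL^Tv=-\dv F$. We have
\[
F^*(Q)^2\lesssim\sum_{R\in\cT,\ W_R\cap T(3Q)\ne\emptyset}\big(\ell(R)/\ell(Q)\big)^{2n/r}s_R^2 .
\]
Since $2n/r>d$, it follows that $\sum_{\cT}\varphi_Q^2|Q|\lesssim\sigma^2$. The energy estimate and \eqref{flux} give $(\rho_{Q_0}^2+|\gamma_{Q_0}|^2)|Q_0|\lesssim\sigma^2$. Squaring and summing the first inequality in \eqref{rec}, we obtain
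\[
\sum_{\cT}(\rho_Q+\varphi_Q)^2|Q|\lesssim\sigma^2 .
\]

Let $\Delta_Q\gamma=\sum_R(\gamma_R-\gamma_Q)1_R$, where $R$ runs over the children of $Q$, and define $\Delta_Qb$ likewise. By \eqref{rec}, $\sum_\cT\|\Delta_Q\gamma\|_2^2\lesssim\sigma^2$. The stopped martingale $(b_Q)$ is bounded, so $\sum_\cT\|\Delta_Qb\|_2^2\lesssim|Q_0|$. Since $(b_Q)$ and $(b_Q\gamma_Q)$ are both martingales,
\[
\int_Q\Delta_Q\gamma=-\frac1{b_Q}\int_Q\Delta_Q\gamma\,\Delta_Qb .
\]
We estimate these means by the Cauchy--Schwarz inequality, and the mean-zero parts of the $\Delta_Q\gamma$ by Doob's inequality. The result is $\int\sup_\cT|\gamma_Q|1_Q\lesssim\sigma|Q_0|^{1/2}$. By the last inequality in \eqref{rec},
\begin{equation}\label{Nv}
\int\sup_\cT e_v(Q)1_Q\lesssim\sigma|Q_0|^{1/2}.
\end{equation}

\emph{Step 4: conclusion.} Choose $\chi_Q\ge0$ equal to $1$ on $W_Q$ and supported in $W_Q^*$, with $|\nabla\chi_Q|\lesssim1/t$. Put $\chi=\min(1,\sum_\cT\chi_Q)$. Then $\nabla\chi$ is supported in the sets $W_Q^*$ with $Q\in\partial\cT$, where $\partial\cT$ consists of the $Q\in\cT$ for which $W_Q$ touches some $W_R$ with $R\notin\cT$.

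The family $\partial\cT$ is Carleson. Indeed, each of its cubes lies within $C\ell(Q)$ of the boundary of a cube $P$ with $\ell(P)\gtrsim\ell(Q)$, where $P$ is either $Q_0$ or one of the disjoint maximal subcubes of $Q_0$ outside $\cT$. The cubes attached in this way to one $P$ satisfy a packing condition, and have total measure $\lesssim|P|$.

Using the equations for $v$ and $w$,
\[
\sigma^2\approx\iint F\cdot\nabla(\chi w)=\iint H\cdot\bD(\chi v)+\iint w\,A\nabla\chi\cdot\nabla v-v\,A\nabla w\cdot\nabla\chi .
\]
The $L^2$ average of $\bD v$ on $W_Q^*$ is $\lesssim e_v(Q)$. So the right side is at most a constant times
\[
\sum_\cT(tH)_Q^{**}e_v(Q)|Q|+\mu\sum_{\partial\cT}e_v(Q)|Q| .
\]
Because $\cT\subset\mathcal G_\mu$, we have $\sum_\cT(tH)_Q^{**}1_Q\le\mu$ everywhere. Now \eqref{carl} and \eqref{Nv} give $\sigma^2\lesssim\mu\sigma|Q_0|^{1/2}$, which is \eqref{tree}.
\end{proof}

\section{Bounds for the nontangential maximal function}

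We return to the full dyadic grid. The first lemma adapts the decomposition used in \cite{MPT} for real coefficients.

\begin{lemma}\label{L:RH}
Let $p'<s\le\infty$ and $\alpha>0$. Then $(P)_p$ holds for $\cL$ if, for every dyadic $Q$,
\begin{enumerate}
\item[(a)] $\|\cN(1_{T(Q)}\bD v)\|_s\lesssim|Q|^{1/s}e_v(Q)$ for $v\in\cZ(Q)$;
\item[(b)] $u_R\lesssim(\ell(R)/\ell(Q))^\alpha\ell(Q)e_u(Q)$ for $R\subset Q$, whenever $\cL u=0$ in $T(3Q)$ and $u=0$ on $3Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in R$, let $R_j$ be the $j$-th ancestor of $R$, of side $\ell_j$, and let $T_j=T(5R_j)$. Put $H_0=H1_{T_1}$ and $G_0=W_R$. For $j\ge1$ put $H_j=H1_{T_{j+1}\setminus T_j}$ and $G_j=T(4R_j)$. Let $w_j$ be the Poisson solution with datum $H_j$. Write $\mathfrak m=M(\cA_1(tH)^{s'})(x)^{1/s'}$, with $M$ the Hardy--Littlewood maximal operator.

Let $h$ be supported in $G_j$, with $\fint_{G_j}|h|^2\le1$, and let $v\in\cH$ solve $\cL^Tv=h$. Then $\|\bD v\|_2\lesssim\ell_j^{1+n/2}$. The support of $H_j$ is covered by boundedly many Whitney boxes of size about $\ell_j$, together with boundedly many boxes $T(P)$ with $\ell(P)=\ell_j/8$ and $T(3P)\cap G_j=\emptyset$. So (a) gives
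\[
\Big|\iint w_jh\Big|=\Big|\iint H_j\cdot\bD v\Big|\lesssim\ell_j^n\,\mathfrak m .
\]
Hence the $L^2$ average of $w_j$ on $G_j$ is $\lesssim\mathfrak m$. For $j\ge1$, Caccioppoli's inequality and (b) give $(w_j)_R\lesssim2^{-j\alpha}\mathfrak m$. Summing in $j$, we get $\cN w(x)\lesssim\mathfrak m$. Since $s'<p$, this proves $(P)_p$.
\end{proof}

\begin{proposition}\label{P:nobad}
If there are no bad cubes, then $(D)_p$ implies $(P)_p$.
\end{proposition}

\begin{proof}
Iterating the last assertion of Lemma \ref{L:step} gives (b) of Lemma \ref{L:RH}. To prove (a), fix $Q_0$ and take $V$ from Lemma \ref{L:V}, for the grid of every $k$-th generation below $Q_0$. All cubes $Q$ of this grid are reachable, so Lemma \ref{L:loc} gives
\[
\Big(\fint_Q|g_V|^{p'}\Big)^{1/p'}\lesssim e_V(Q)\approx|b_Q|\le\fint_Q|g_V| .
\]
By the dyadic Gehring lemma, $\fint_{Q_0}|g_V|^s\lesssim1$ for some $s>p'$.

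Let $v\in\cZ(Q_0)$. By \eqref{rec} with $F=0$, the numbers $\rho_Q$ decay geometrically and $|\gamma_Q|+\rho_Q\lesssim e_v(Q_0)$. So $e_v(Q)\lesssim e_v(Q_0)|b_Q|$, and therefore $\cN(1_{T(Q_0)}\bD v)\lesssim e_v(Q_0)M(g_V1_{Q_0})$.
\end{proof}

We turn to the necessity of the Poisson estimates. The idea is to detect the gradient of an adjoint solution in a Whitney box by perturbing the coefficients there. Without unique continuation a first-order variation may detect nothing, so we use higher Taylor coefficients.

\begin{proposition}\label{P:nec}
Let $h,F\in L^2$ have compact support in $\Omega$. Suppose that $(D)_p^S$ is stable for $\cL$, or that $(D)_p$ is stable and $F=0$. Then the solution $v\in\cH$ of $\cL^Tv=h-\dv F$ satisfies
\[
\|\cN(\bD v)\|_{p'}\lesssim\delta:=\|\cA_1(th)\|_{p'}+\|\cA_2F\|_{p'} .
\]
\end{proposition}

\begin{proof}
We use only perturbations without drift, and regard $E$ as an $n\times n$ matrix. Whenever $A+E$ is elliptic, put
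\[
\Psi(E,f)=\iint u_{E,f}\,h+\nabla u_{E,f}\cdot F .
\]
This is holomorphic in $E$. By stability and \eqref{dual},
\begin{equation}\label{Psi}
|\Psi(E,f)|\lesssim\delta\|f\|_p\qquad\text{when $\|E\|$ is small.}
\end{equation}
Let $v_E\in\cH$ solve $-\dv(A+E)^T\nabla v_E=h-\dv F$. Then
\begin{equation}\label{diff}
\Psi(E',f)-\Psi(E,f)=-\iint(E'-E)\nabla u_{E',f}\cdot\nabla v_E .
\end{equation}

\emph{Step 1: regular cubes.} Fix a nonzero $\phi\in C_c^\infty((0,1)^d)$ with $|\phi|\le1$, and let $\phi_Q$ be its rescaling to $Q$. For $Q$ of side $\ell$, let
\[
O_Q=(\ell/M_0,M_0\ell)\times M_0Q,\qquad O_Q'=(\ell/(2M_0),2M_0\ell)\times2M_0Q .
\]
Replace $A$ by the identity on $O_Q$. The solution with datum $\phi_Q$ then differs in energy from the harmonic extension of $\phi_Q$ by at most a constant times the energy of that extension outside $O_Q$. So we can fix $M_0$ so large that the gradient of this solution has $L^2$ average $\gtrsim1/\ell$ on $W_Q$.

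Put $x_Q=(\nabla v)_Q$. Let $(\mathcal Kx)_Q$ and $y_Q$ be the maxima of $x_R$ and of $F_R+(th)_R$ over the $R$ for which $W_R$ meets $O_Q'$. For a small $\eta>0$, call $Q$ \emph{regular} if
\[
x_Q>0,\qquad\eta(\mathcal Kx)_Q\le x_Q,\qquad y_Q\le\eta x_Q .
\]
Then $x\le\eta\mathcal Kx+y/\eta+x1_{\rm reg}$. The monotone sublinear map $\mathcal K$ is bounded for the norm $\|\sup x_Q1_Q\|_{p'}$. It is also bounded for the norm $(\sum x_Q^2|W_Q|)^{1/2}$, which is finite for our $x$. So for small $\eta$ we may iterate the inequality, and we obtain
\begin{equation}\label{reg}
\|\cN(\nabla v)\|_{p'}\lesssim\delta/\eta+\Big\|\sup_{Q\text{ regular}}x_Q1_Q\Big\|_{p'} .
\end{equation}

\emph{Step 2: detecting one regular cube.} We claim that for regular $Q$ there are a matrix $E_Q$ supported in $O_Q$, with $|E_Q|\lesssim1$, and an integer $1\le j_Q\lesssim1$, with the following property. The coefficient $J_Q$ of $z^{j_Q}$ in the Taylor series of $\Psi(zE_Q,\phi_Q)$ satisfies
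\begin{equation}\label{JQ}
|J_Q|\gtrsim x_Q|Q| .
\end{equation}
Normalize $\ell(Q)=x_Q=1$. Put $E_0=(I-A)1_{O_Q}$, $u^0=u_{E_0,\phi_Q}$ and $v^0=v_{E_0}$. The energy norm of $v^0-v$ is bounded by a constant times either of $\|\nabla v\|_{L^2(O_Q)}$ and $\|\nabla v^0\|_{L^2(O_Q)}$. Hence
\[
\|\nabla v^0\|_{L^2(O_Q)}\ge c,\qquad\|\nabla v^0\|_{L^2(O'_Q)}\le C/\eta ,
\]
with $c$ and $C$ independent of $\eta$. The part of $v^0$ produced by the data in $O_Q'$ has energy norm at most $C\eta$. Meyers' estimate applies to the remainder. So for every measurable $Y\subset O_Q$,
\[
\|\nabla v^0\|_{L^2(Y)}\le C\eta+C\eta^{-1}|Y|^\kappa .
\]
Fix $\eta$ with $C\eta\le c/4$. It follows that $|\nabla v^0|\gtrsim1$ on a subset of $O_Q$ of measure $\gtrsim1$.

The function $u^0$ is harmonic in $O_Q$, with bounded energy, and its energy on $W_Q$ is bounded below. By compactness, $|\{|\nabla u^0|<\epsilon\}\cap O_Q|\to0$ uniformly as $\epsilon\to0$. Therefore $\iint_{O_Q}|\nabla u^0||\nabla v^0|\gtrsim1$.

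Choose $E'$ supported in $O_Q$, with $|E'|\le1$ and $E'\nabla u^0\cdot\nabla v^0=|\nabla u^0||\nabla v^0|$ there. By \eqref{diff},
\[
\Psi(E_0+sE',\phi_Q)-\Psi(E_0,\phi_Q)=-s\iint_{O_Q}|\nabla u^0||\nabla v^0|+O(s^2).
\]
Fix $s\in(0,\frac12)$ small. For one of the choices $E_Q=E_0$ and $E_Q=E_0+sE'$, the function
\[
J(z)=\Psi(zE_Q,\phi_Q)-\Psi(0,\phi_Q)
\]
satisfies $|J(1)|\gtrsim1$. The matrices $A+zE_Q$ are uniformly elliptic for $z$ in a fixed connected complex neighborhood of $[0,1]$. There $J$ is holomorphic, and $|J|\lesssim1$ by \eqref{diff}. Since $J(0)=0$, Montel's theorem shows that some Taylor coefficient of bounded positive order is bounded below. This proves \eqref{JQ}.

\emph{Step 3: randomization.} Let $\mathcal S$ be a finite Carleson family of regular cubes, with constant $4$. Let $\zeta_Q$, $Q\in\mathcal S$, be independent and uniformly distributed on the unit circle. Put
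\[
E=\epsilon\sum_{\mathcal S}\zeta_QE_Q,\qquad f=\sum_{\mathcal S}x_Q^{p'-1}\,\frac{\overline{J_Q}}{|J_Q|}\,\bar\zeta_Q^{\,j_Q}\phi_Q .
\]
Then $\|E\|\lesssim\epsilon$, and we fix $\epsilon$ so that \eqref{Psi} applies. Averaging $\bar\zeta_Q^{\,j_Q}\Psi(E,\phi_Q)$ over the torus selects the coefficient of the single monomial $\zeta_Q^{j_Q}$, which is $\epsilon^{j_Q}J_Q$. By \eqref{JQ}, \eqref{Psi} and \eqref{carl},
\[
\sum_{\mathcal S}x_Q^{p'}|Q|\lesssim\mathbb E\,\Psi(E,f)\lesssim\delta\Big(\sum_{\mathcal S}x_Q^{p'}|Q|\Big)^{1/p}.
\]
Lemma \ref{L:sparse} and \eqref{reg} now give $\|\cN(\nabla v)\|_{p'}\lesssim\delta$. Finally, Poincar\'e's inequality and integration from the boundary give $(v/t)_Q\lesssim x_Q+\fint_{T(Q)}|\nabla v|$. So $\cN(v/t)\lesssim M(\cN(\nabla v))$, which completes the proof.
\end{proof}

\section{An unstable $p$-elliptic operator}

Let $d\ge2$. We construct an operator whose transpose has a solution with zero Dirichlet and conormal data, and with gradient of size one at every scale. A small perturbation can amplify this solution and then make it visible on the boundary.

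\subsection{The coefficients}
Fix $0<\gamma\le\frac1{16}$ and let $\gamma'=\gamma(1-\gamma)$. Let $\tau$ be large and $N=e^\tau$. Constants denoted by $C$ do not depend on $\tau$, while those implied by $\lesssim$ may. Put $\sigma=\log(1/t)$ and $I_k=[(k-1)\tau,k\tau]$. Let $j(k)\in\{1,2\}$ have the parity of $k$, and set
\[
\omega_k=N^k\mathbf e_{j(k)},\quad y_k=\omega_k\cdot x,\quad\partial_{(k)}=N^{-k}\partial_{x_{j(k)}},\quad\xi_{(k)}=N^{-k}\xi_{j(k)},\quad\xi''=(\xi_3,\dots,\xi_d).
\]
Choose smooth real functions $a$ and $b$ as follows.
\begin{itemize}
\item $0\le a\le2$ and $\operatorname{supp}a\subset[-\tau-1,\tau+1]$. Also $a=\gamma'$ on $[-\tau,-1]$, $a\ge\gamma'$ on $[-1,0]$, and $a=2$ on $[0,\tau]$.
\item $|b|\le2\gamma'$ and $\operatorname{supp}b\subset[-\tau,0]$. Also $b=2\gamma'$ on $[1-\tau,-1]$, and $\int b(s)e^s\,ds=0$. This is possible because $e^{-1}<1-e^{-1}$.
\end{itemize}
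Define the symbol
\[
h(\sigma,\xi)=\sum_{k\in\mathbb Z}\big[a(\sigma-k\tau)\xi_{(k)}^2-b(\sigma-k\tau)\xi_{(k)}\big]+t^2|\xi''|^2 .
\]

Let $\psi$ solve $-\psi''+\psi'+(a-b)\psi=0$ on $[1-\tau,\tau]$, with $\psi=e^{-s}$ on $[0,\tau]$. The function $z=e^{-\gamma s}\psi$ satisfies
\[
(e^{-(1-2\gamma)s}z')'=e^{-(1-2\gamma)s}(a-b+\gamma')z .
\]
Here $a-b+\gamma'$ is nonnegative, and it vanishes on $[1-\tau,-1]$. Integrating backwards from $0$, we find $1\le z\le C$ and $|z'|\le C$ on $[1-\tau,0]$.

Let $\phi$ be $\psi$ times a cutoff that equals $1$ on $[3-\tau,\tau/2]$ and $0$ outside $[2-\tau,\tau/2+1]$. Then $\varrho=-\phi''+\phi'+(a-b)\phi$ is supported in the two unit intervals where the cutoff varies. On $[-\tau,0]$ put
\[
\alpha_1(s)=\frac{\varrho(s)}{\phi(s+\tau)}\,1_{[2-\tau,\,3-\tau]}(s),\qquad\alpha_2(s)=\frac{\varrho(s+\tau)}{\phi(s)}\,1_{[-\tau/2,\,1-\tau/2]}(s).
\]
These functions are smooth, with $|\alpha_1|\le CN^{-\gamma}$ and $|\alpha_2|\le CN^{-1/3}$. For $\sigma\in I_k$ and $s=\sigma-k\tau$, set
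\[
\cV w=\partial_{(k)}\big(\alpha_1(s)e^{i(y_k-y_{k-1})}\partial_{(k-1)}w\big)+\partial_{(k-1)}\big(\alpha_2(s)e^{i(y_{k-1}-y_k)}\partial_{(k)}w\big).
\]
We define $\cL$ by
\[
\cL^T=-\partial_t^2+t^{-2}\big(h(\sigma,-i\nabla_x)+\cV\big).
\]

This operator equals $-\dv\mathsf M\nabla$ for the following matrix $\mathsf M=A^T$. Let $b_1(s)=e^{-s}\int_{-\infty}^sb(s')e^{s'}ds'$. Then $b_1$ is supported in $[-\tau,0]$, $|b_1|\le2\gamma'$ and $b_1+b_1'=b$. For $j=1,2$, with sums over the $k$ such that $j(k)=j$, take
\[
\mathsf M_{jj}=t^{-2}\sum N^{-2k}a(\sigma-k\tau),\qquad\mathsf M_{0j}=-\mathsf M_{j0}=it^{-1}\sum N^{-k}b_1(\sigma-k\tau).
\]
The other diagonal entries are $1$, the entries $\mathsf M_{12}$ and $\mathsf M_{21}$ are read off from $\cV$, and the rest are $0$. The matrix is smooth and invariant under dilation by $N^2$. Each of its derivatives of order $l$ is $\lesssim t^{-l}$.

The diagonal part $\Delta$ of $\mathsf M$ is real and comparable to $I$. For large $\tau$ we have $\mathsf M=\Delta^{1/2}(I+\mathsf M_1)\Delta^{1/2}$, where $|\mathsf M_1|\le10\sqrt\gamma$. Since $\mathcal J_p$ commutes with real matrices, $A$ is $p$-elliptic for $p_0'\le p\le p_0$ if $10\sqrt\gamma<1/p_0$. We fix such a $\gamma$.

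With primes denoting $\sigma$-derivatives,
\[
t\,\cL^T(tw)=\cP w:=-w''+w'+(h+\cV)w .
\]
We have $h(\sigma,\omega_k)=(a-b)(\sigma-k\tau)$ on the support of $\phi(\sigma-k\tau)$. On $I_k$, the operator $\cV$ sends $e^{iy_{k-1}}$ to $-\alpha_1e^{iy_k}$ and $e^{iy_k}$ to $-\alpha_2e^{iy_{k-1}}$. By the choice of $\alpha_1$ and $\alpha_2$,
\begin{equation}\label{wstar}
\cP w_*=0,\qquad w_*=\sum_k\phi(\sigma-k\tau)e^{iy_k}.
\end{equation}

For $\sigma\in I_k$ let $\nu^2=\xi_{(k)}^2+\xi_{(k-1)}^2+t^2|\xi''|^2$. Then
\begin{equation}\label{nu}
N^{-k}|\xi|\le\nu\le N^{1-k}|\xi|,\qquad h\ge\gamma'(\nu^2-2|\xi_{(k)}|)\ge\gamma'(\nu^2-2\nu)\ge-\gamma' .
\end{equation}
The two terms of $\cV$ shift the frequency by $\pm(\omega_k-\omega_{k-1})$. They multiply the amplitude by at most $|\alpha_i|(\nu+\nu^2)$.

\subsection{Boundary estimates}
We work on $\sigma>0$. A hat denotes the Fourier transform in $x$.

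\begin{lemma}\label{L:ode}
Let $k\ge0$, and let $q\ge-\gamma'1_{I_k}$ be locally bounded on $[0,\infty)$. There is a linear solution operator for $-w''+w'+qw=\varphi$, $w(0)=0$, such that for $\|\varphi\|_1\le1$:
\begin{enumerate}
\item[(i)] $\sup|w|\le CN^\gamma$ and $\int|q||w|\le C\tau N^\gamma$;
\item[(ii)] on the set $\{0<\sigma<(k-1)\tau+3\}$, both $\sup|w|$ and $\int|q||w|$ are at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_0=(k-1)\tau$. Define $\Theta$ to be $1-\gamma+\gamma e^{\sigma-\sigma_0}$ to the left of $I_k$, $e^{\gamma(\sigma-\sigma_0)}$ on $I_k$, and $N^\gamma$ to the right. This is a positive supersolution, and $0\le\Theta'/\Theta\le\gamma$. Therefore
\[
2\,\frac{\Theta(\sigma)}{\Theta(\sigma')}\min\big(1,e^{(\sigma-\sigma')/2}\big)
\]
is a supersolution with a point source of mass at least $1$ at $\sigma'$. It dominates the minimal Green function, which we use to define $w$. Thus $|w|\le3\Theta$. The integral bounds follow on integrating Kato's inequality $-|w|''+|w|'+q|w|\le|\varphi|$ against a cutoff. The boundary term at $0$ has the favorable sign.
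\end{proof}

\begin{lemma}\label{L:par}
Let $\tau$ be large. If $\hat\varphi\in L^1(d\sigma\,d\xi)$, then $\cP w=\varphi$, $w(0)=0$, has a solution with
\[
\sup_\sigma\|\hat w(\sigma)\|_{L^1(d\xi)}+\iint e^{-\sigma/2}(1+|h|)|\hat w|\,d\sigma\,d\xi\lesssim\|\hat\varphi\|_1 .
\]
\end{lemma}

\begin{proof}
We construct an operator $\mathcal R$ that satisfies this bound, with
\[
\cP\mathcal R=I+\cE_1+\cE_2,\qquad\|\cE_1\|\le C,\qquad\cE_1^2=0,\qquad\|\cE_2\|\le CN^{-\gamma}.
\]
The norms are operator norms on the space of $\varphi$ with $\hat\varphi\in L^1$. For large $\tau$ we then have $\|(\cE_1+\cE_2)^2\|\le\frac12$, and $\mathcal R(I+\cE_1+\cE_2)^{-1}$ gives the solution. Let
\[
\Xi=\bigcup_{k\ge1}\{(\sigma,\xi):\sigma\le k\tau,\ |\xi-\omega_k|\le5N^{k-1}\}.
\]
By superposition it suffices to define $\mathcal R$ on $\varphi(\sigma)e^{i\xi\cdot x}$, where $\|\varphi\|_1=1$ and $(\sigma,\xi)$ lies either outside $\Xi$ or in $\Xi$ whenever $\varphi(\sigma)\ne0$.

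Let $k\ge0$ be the least integer with $|\xi|\le4N^k$. By \eqref{nu}, $\nu>4$ and $h\ge\gamma'\nu^2/2$ on $I_j$ for $1\le j<k$, while $h\ge-N^{k-j}$ on $I_j$ for $j>k$. Let $q=h(\cdot,\xi)$ for $\sigma\le k\tau$, and $q=\max(h,0)$ for $\sigma>k\tau$. Lemma \ref{L:ode} applies to $q$.

\emph{Data outside $\Xi$.} Take $w(\sigma)e^{i\xi\cdot x}$, with $w$ from Lemma \ref{L:ode}. The errors have the following norms.
\begin{itemize}
\item The term $(h-q)w$ contributes at most $C\tau N^{\gamma-1}$.
\item The $\alpha_1$-terms on $I_j$, $j\le k$, contribute at most $CN^{-\gamma}$ in total, by part (ii) of the lemma. Here we use $\nu+\nu^2\le C|q|$ for $j<k$, and $\nu+\nu^2\le C(1+|q|)$ for $j=k$.
\item The $\alpha_2$-terms contribute at most $C\tau N^{\gamma-1/3}$ in total, by part (i) and the bound $\nu\le4N^{k+1-j}$ for $j>k$.
\item The $\alpha_1$-term on $I_j$, $j>k$, contributes at most $CN^{k+1-j}$.
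\end{itemize}
We assign the $\alpha_1$-term on $I_{k+1}$ to $\cE_1$, and all the others to $\cE_2$. That term has frequency $\xi+\omega_{k+1}-\omega_k$, which is within $5N^k$ of $\omega_{k+1}$. So it is supported in $\Xi$.

\emph{Data in $\Xi$.} Now $\zeta=\xi-\omega_k$ satisfies $|\zeta|\le5N^{k-1}$, and $\varphi$ vanishes for $\sigma>k\tau$. Change $q$ to $2$ on $\sigma>k\tau+1$, and take $w$ from Lemma \ref{L:ode}. Being bounded, $w$ equals $ce^{k\tau-\sigma}$ on that half-line, with $|c|\le CN^\gamma$. Take
\[
w(\sigma)e^{i\xi\cdot x}\quad\text{for }\sigma\le k\tau+1,\qquad c\,e^{i\zeta\cdot x}w_*\quad\text{for }\sigma\ge k\tau+1 .
\]
The two expressions agree on $[k\tau+1,k\tau+2]$. For $\sigma\le k\tau+1$ the errors are among the small ones listed above.

For $\sigma>k\tau+1$ the error is $c[\cP,e^{i\zeta\cdot x}]w_*$, by \eqref{wstar}. In this range, for $\sigma\in I_j$, only indices $l\ge\max(k,j-2)$ occur in $h$ and $\cV$. We have $|\zeta_{(l)}|\le5N^{k-1-l}$ and $t|\zeta|\le5N^{k-j}$. So this error has norm at most $C\tau N^{\gamma-1}$. We assign all the errors to $\cE_2$. Thus $\cE_1$ annihilates data supported in $\Xi$, and $\cE_1^2=0$.

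In both cases the required bound for $\mathcal R$ follows from Lemma \ref{L:ode}(i) and the form of $w_*$.
\end{proof}

\begin{proposition}\label{P:Lip}
Let $\tau$ be large and let $Q$ be a cube of side $\ell$. If $v\in\cZ(Q)$, then $|v|\lesssim t\,e_v(Q)$ on $T(2Q)$. If $\cL u=0$ in $T(3Q)$ and $u=0$ on $3Q$, then $|u|\lesssim(t\ell)^{1/2}e_u(Q)$ on $T(2Q)$.
\end{proposition}

\begin{proof}
By dilation we may assume that $N^{-2}\le3\ell\le1$, and we normalize $e_v(Q)=1$. We have
\[
t^{3/2}\cL^T(t^{1/2}z)=-z''+(\mu+\cV)z,\qquad\mu=\tfrac14+h\ge\tfrac18+\tfrac12\gamma'\nu^2 .
\]
Also $\mu\approx\langle t\xi\rangle^2:=1+t^2|\xi|^2$. For $1\le s\le2$ put
\[
\|z\|_{(s)}=\|\mu^{1/s}\hat z\|_{L^s(d\sigma d\xi)},\qquad\|\varphi\|_{[s]}=\|\mu^{-1/s'}\hat\varphi\|_{L^s(d\sigma d\xi)} .
\]
If $-z''+\mu z=\varphi$ and $z(0)=0$, then Kato's inequality, multiplied by $|\hat z|^{s-1}$, gives $\|z\|_{(s)}\le\|\varphi\|_{[s]}$. On the supports of the $\alpha_i$ we have $\mu\le C(1+\nu^2)$, and the frequency shifts change $\nu$ by at most $2$. Hence $\|\cV z\|_{[s]}\le CN^{-\gamma}\|z\|_{(s)}$.

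So for large $\tau$ the problem $-z''+(\mu+\cV)z=\varphi$, $z(0)=0$, has a unique solution with $\|z\|_{(s)}<\infty$ whenever $\|\varphi\|_{[s]}<\infty$, and
\begin{equation}\label{Ls}
\|z\|_{(s)}\le2\|\varphi\|_{[s]} .
\end{equation}
The solution is given by a Neumann series that does not depend on $s$.

Take nested cutoffs $\chi_j$, $0\le j\le d+2$, each a product of a function of $t$ and a function of $x$. We require that they vanish near the top and sides of $T(3Q)$, that they equal $1$ on $T(2Q)$, and that $\chi_j=1$ near the support of $\chi_{j+1}$. Let $z_j=t^{-1/2}\chi_jv$, and let $\varphi_j$ be the corresponding right-hand side. By Hardy's inequality, $\|z_0\|_{(2)}\lesssim1$.

The terms of $\varphi_{j+1}$ with a $t$-derivative of the cutoff are supported away from the boundary. They are smooth, with uniform bounds, by interior regularity. Each remaining term is $t$ times an operator of order at most one in $t\nabla_x$, applied to $z_j$. Its coefficients are products of bounded functions of $t$, derivatives of the cutoff, and exponentials of frequency $\lesssim1/t$. Therefore
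\begin{equation}\label{comm}
\|t^{-1}\langle t\xi\rangle^{2/s-1}\hat\varphi_{j+1}\|_{L^s}\lesssim1+\|z_j\|_{(s)} .
\end{equation}
Let $\epsilon=1/(2d+2)$ and $1/s_j=\frac12+j\epsilon$. The function $t\langle t\xi\rangle^{2\epsilon-1}$ belongs to $L^{1/\epsilon}(d\sigma\,d\xi)$ on $\sigma>0$. So H\"older's inequality, \eqref{comm} and \eqref{Ls} give $\|z_{j+1}\|_{(s_{j+1})}\lesssim1+\|z_j\|_{(s_j)}$ for $0\le j\le d$. Since $s_{d+1}=1$, one more use of \eqref{comm} shows that $z=z_{d+2}$ and $\varphi=\varphi_{d+2}$ satisfy
\[
\|z\|_{(1)}+\|t^{-1}\hat\varphi\|_1\lesssim1 .
\]

The equation now gives $\|\hat z\|_1+\|\hat z''\|_1\lesssim1$, so $z$ is bounded. The argument so far applies equally to $\cL$, whose symbol is $h(\sigma,-\xi)$ and whose coupling has the same form as $\cV$. This proves the estimate for $u$.

For $v$, the function $w=t^{-1/2}z$ solves $\cP w=t^{-1/2}\varphi$. Let $\tilde w$ be the bounded solution of this equation given by Lemma \ref{L:par}. Then $\|t^{1/2}\tilde w\|_{(1)}<\infty$, so $w=\tilde w$ by uniqueness for $s=1$. Hence $|v|/t=|w|\lesssim1$ on $T(2Q)$.
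\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T:gen}]
Assume $(P)^S_p$ for $\cL$, and let $G$ be the Poisson solution operator of $\cL$. For small $\|E\|$, the Poisson solution for $\cL_1$ is $\sum_jw_j$, where $w_0=GH$ and $w_{j+1}=-G(E\nabla w_j)$. The series converges in $\cH$. By \eqref{mult},
\[
\|\cN w_{j+1}\|_p+\|Sw_{j+1}\|_p\lesssim\|E\|\,\|Sw_j\|_p .
\]
So $(P)^S_p$ is stable. By Lemma \ref{L:PD}, so is $(D)^S_p$.

For the converse statements, let $w=GH$ and let $v$ be as in Proposition \ref{P:nec}. Then
\[
\Big|\iint wh+\nabla w\cdot F\Big|=\Big|\iint H\cdot\bD v\Big|\lesssim\|\cA_1(tH)\|_p\big(\|\cA_1(th)\|_{p'}+\|\cA_2F\|_{p'}\big).
\]
By \eqref{dual}, this gives $(P)_p^S$ in case (i), and $(P)_p$ in case (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:real}]
Take $\varepsilon_0$ from Lemma \ref{L:V}. Theorem \ref{T:gen} shows that (c) implies (a), and that (a) implies (b). If (b) holds, then so does (d), by Lemma \ref{L:PD}, and Proposition \ref{P:S} gives (c). When there are no bad cubes, (d) implies (b) by Proposition \ref{P:nobad}. The corollary is the case of rule (R), combined with Theorem \ref{T:gen}(i).
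\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}]
Take the operator of Section 5. Proposition \ref{P:Lip} and Caccioppoli's inequality give the hypotheses of Lemma \ref{L:RH}, with $s=\infty$ and $\alpha=\frac12$. Together with Lemma \ref{L:PD}, this proves (i).

For (ii), let $k_0$ be large and $c_k=\max(k,k_0)^2$. Put
\[
v=t\sum_kc_k\,\phi(\sigma-k\tau)e^{iy_k}.
\]
On $I_k$, multiply $\alpha_1$ by $c_k/c_{k-1}$ and $\alpha_2$ by $c_{k-1}/c_k$. Call the resulting matrix $\mathsf M'$. As in \eqref{wstar}, $\dv\mathsf M'\nabla v=0$.

Only two modes of $v$ are present on $I_k$. They depend on different coordinates, and at each point at least one of their profiles is bounded below. Hence $|\nabla v|\approx c_k$ pointwise for $\sigma\in I_k$. In particular, $v$ has finite energy on bounded sets and zero trace.

Let $\vartheta$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The field
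\[
Z=\sum_{k>k_0}e^{iy_k}\big(\vartheta(N^kt)\,\mathbf e_0+i\vartheta'(N^kt)\,\mathbf e_{j(k)}\big)
\]
is divergence free. On $I_k$ it vanishes if $k\le k_0$, and $|Z|\lesssim k$ otherwise. Define $A^1$ by
\[
(A^1)^T=\mathsf M'+\frac{Z\otimes\overline{\nabla v}}{|\nabla v|^2}.
\]
Then $A^1=A$ on $I_k$ for $k\le k_0$, and $|A^1-A|\lesssim1/k$ on $I_k$ for $k>k_0$. So $\|m\|_{\mathcal C}\lesssim\sum_{k>k_0}k^{-2}$, which is as small as we wish. Moreover $(A^1)^T\nabla v=\mathsf M'\nabla v+Z$, so $\cL_1^Tv=0$.

For $\sigma\in I_k$, the normal component of $\mathsf M'\nabla v$ has frequencies $\omega_{k-1}$ and $\omega_k$, and size $\lesssim k^2$. It therefore tends to $0$ in distributions as $t\to0$. So the conormal derivative of $v$ for $\cL_1$ is
\[
g_v=-\sum_{k>k_0}e^{i\omega_k\cdot x}.
\]
If $f\in C_c^\infty$ and $\int f=1$, then $\langle g_v,fe^{-i\omega_k\cdot x}\rangle\to-1$ as $k\to\infty$. By the Riemann--Lebesgue lemma, $g_v$ is not an integrable function on any cube. Lemma \ref{L:loc}, applied to $\cL_1$, shows that $(D)_p$ fails for every $1<p<\infty$.
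\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} P. Auscher and A. Axelsson, \emph{Weighted maximal regularity estimates and solvability of non-smooth elliptic systems I}, Invent. Math. 184 (2011).
\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).
\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981).
\bibitem{CD} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. 22 (2020).
\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990).
\bibitem{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. 84 (2005).
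\bibitem{CV} W. Cohn and I. Verbitsky, \emph{Factorization of tent spaces and Hankel operators}, J. Funct. Anal. 175 (2000).
\bibitem{CMS} R. Coifman, Y. Meyer and E. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985).
\bibitem{Da} B. Dahlberg, \emph{On the absolute continuity of elliptic measures}, Amer. J. Math. 108 (1986).
\bibitem{DJK} B. Dahlberg, D. Jerison and C. Kenig, \emph{Area integral estimates for elliptic differential operators with non-smooth coefficients}, Ark. Mat. 22 (1984).
\bibitem{DP1} M. Dindo\v{s} and J. Pipher, \emph{Regularity theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}, arXiv:1612.01568.
\bibitem{DP2} M. Dindo\v{s} and J. Pipher, \emph{Perturbation theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}, arXiv:1805.08614.
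\bibitem{FKP} R. Fefferman, C. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991).
\bibitem{FL} J. Feneuil and L. Li, \emph{Stability of the $L^p$ Poisson--Neumann problem under small perturbations of the coefficients and the domain}, arXiv:2610.39544.
\bibitem{FMZ} J. Feneuil, S. Mayboroda and Z. Zhao, \emph{Dirichlet problem in domains with lower dimensional boundaries}, arXiv:1810.06805.
\bibitem{HMM} S. Hofmann, S. Mayboroda and M. Mourgoglou, \emph{Layer potentials and boundary value problems for elliptic equations with complex $L^\infty$ coefficients satisfying the small Carleson measure norm condition}, arXiv:1311.0086.
\bibitem{HR} T. Hyt\"onen and A. Ros\'en, \emph{On the Carleson duality}, Ark. Mat. 51 (2013).
\bibitem{Ke} C. Kenig, \emph{Harmonic analysis techniques for second order elliptic boundary value problems}, CBMS 83, Amer. Math. Soc., 1994.
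\bibitem{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000).
\bibitem{KP} C. Kenig and J. Pipher, \emph{The Neumann problem for elliptic equations with nonsmooth coefficients: part II}, Duke Math. J. 81 (1995).
\bibitem{KLP} S. Krymskii, A. Logunov and F. Pagano, \emph{Eigenfunctions with double exponential rate of localization}, arXiv:2501.15354.
\bibitem{Me} N. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974).
\bibitem{MPT} M. Mourgoglou, B. Poggi and X. Tolsa, \emph{Solvability of the Poisson--Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem}, arXiv:2207.10554.
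\bibitem{MZ} M. Mourgoglou and T. Zacharopoulos, \emph{Varopoulos extensions in domains with Ahlfors-regular boundaries and applications to boundary value problems for elliptic systems with $L^\infty$ coefficients}, arXiv:2303.10717.
\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963).
\end{thebibliography}

\end{document}
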